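\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem*{remark}{Remark}

\title{Unbounded Connectivity Loss in Path Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r)$ be the least connectivity that guarantees, between any two vertices of a graph $G$, a path $P$ such that $G-V(P)$ is $r$-connected. Lov\'asz conjectured in 1975 that $f(r)$ is finite. The known values are $f(1)=3$ and $f(2)=5$, and the analogous problems for cycles and for edge-connectivity are solved with a constant additive loss. We show that no additive constant suffices for paths:
\[
f(r)\ \ge\ r+(1-o(1))\frac{\ln r}{\ln\ln r}.
\]
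The loss persists when the ends are not prescribed and the deleted subgraph need not be a path. There are arbitrarily large $k$-connected graphs in which deleting any connected set of vertices leaves connectivity at most $k-(1-o(1))\ln k/\ln\ln k$, unless the set or its complement has $O(k\log^2k)$ vertices. Hence Mader's conjecture on removable connected subgraphs of prescribed order fails with any constant in place of $3$. The graphs are explicit and bipartite, and have maximum degree $O(k)$.
\end{abstract}

\section{Introduction}

When a route in a network is reserved for exclusive use, its nodes become unavailable to all other traffic. The remaining network should still tolerate node failures, so one would like to choose the route in such a way that the connectivity drops as little as possible. The route may have to be very long. The question is whether it can always be spread out so that the connectivity drops by only a constant.

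Formally, let $f(r)$ be the least integer $k$ with the following property: for every $k$-connected graph $G$ and all distinct $s,t\in V(G)$, there is an $s$--$t$ path $P$ such that $G-V(P)$ is $r$-connected. If there is no such integer, let $f(r)=\infty$. The path removal conjecture of Lov\'asz~\cite{lovasz} states that $f(r)$ is finite for all $r$. We study whether $f(r)-r$ is bounded.

Only two values of $f$ are known. A theorem of Tutte~\cite{tutte} gives $f(1)=3$. Chen, Gould and Yu~\cite{cgy} and, independently, Kriesell~\cite{kriesell} proved that $f(2)=5$. See~\cite{dlxy,klrw,liuning} for variants and recent accounts. As far as we know, all previous lower bounds have the form $r+O(1)$. In two closely related problems a constant is indeed enough. Thomassen~\cite{thomassen} proved that every $(r+3)$-connected graph has a cycle whose vertices can be deleted leaving an $r$-connected graph. Mader~\cite{mader85} proved that any two vertices of an $(r+2)$-edge-connected graph are joined by a path whose edges can be deleted leaving an $r$-edge-connected graph.

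One can also prescribe the order of the deleted subgraph instead of its ends. Mader~\cite{mader04} proved that for all $k$ and $\ell$, every sufficiently large $k$-connected graph has a set of $\ell$ vertices whose deletion leaves a $(k-2)$-connected graph. He showed that this fails if the set is required to be connected, and conjectured that a connected set can be found if $k-2$ is replaced by $k-3$. He proved the case $\ell=4$~\cite{mader02}. The surveys~\cite{kriesellsurvey,mader05} discuss this line of work.

Our results show that in both problems the loss is unbounded. For every $c\ge2$ and every even $k\ge 2c(3c)^c$, we construct $k$-connected graphs in which the deletion of any path between two distant vertices lowers the connectivity by at least $c$. This rules out $f(r)=r+O(1)$. We do not decide whether $f(r)$ is finite.

The construction plays two kinds of minimum separators against each other. In Section~\ref{sec:degree} we consider the first kind, the neighborhoods of vertices of degree $k$. On their own these are harmless: a path that contains many neighbors of a vertex can take a shortcut through that vertex. We build a gadget, called a gate, in which such a shortcut is forced.

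In Section~\ref{sec:paths} we arrange many gates in a ring, so that the shortcut vertices of $c$ consecutive gates all lie in one separator of size $k$. A path that travels far must then contain either $c$ neighbors of a surviving vertex of degree $k$, or $c$ vertices of this separator. This gives the bound on $f$. It also shows that Thomassen's theorem has no analogue with a constant loss for cycles through a given vertex, or for odd cycles. In Section~\ref{sec:order} we extend the argument to arbitrary connected sets and apply it to Mader's problem.

The main proofs are in the body of the paper. Terminology is collected in Appendix~\ref{app:def}, and the routine estimates are in Appendices~\ref{app:degree} and~\ref{app:paths}.

\section{Preserving the Degrees Only}\label{sec:degree}

A graph that is $(k-c+1)$-connected has minimum degree greater than $k-c$. In this section we consider this necessary condition alone. As is well known, it is easy to meet.

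\begin{observation}\label{obs:shortest}
If $P$ is a shortest $s$--$t$ path, then every vertex outside $P$ has at most three neighbors on $P$.
\end{observation}
\begin{proof}
Otherwise two of these neighbors are at distance at least three along $P$, and $P$ can be shortened.
\end{proof}

Nevertheless, the degree condition can force a path to visit a specified small set of vertices. From now on, fix an integer $c\ge2$ and an even integer $k\ge 2c(3c)^c$, and put
\[
b=\Big\lfloor \frac{k}{2c}\Big\rfloor,\qquad a=3cb .
\]
Since $\lfloor x\rfloor\ge 2x/3$ for $x\ge2$, we have
\begin{equation}\label{eq:a}
k\le a\le 3k/2 \qquad\text{and}\qquad 0\le k/2-cb<c .
\end{equation}

\begin{definition}
A \emph{segment} consists of $2c$ disjoint independent sets $L_1,\dots,L_{2c}$ of size $a$, called \emph{layers}, where $L_j$ is completely joined to $L_{j+1}$ for $1\le j<2c$. Each of the $c$ odd layers $L_1,L_3,\dots,L_{2c-1}$ is divided into $3c$ \emph{blocks} of size $b$, numbered $1,\dots,3c$.
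\end{definition}

\begin{definition}
A \emph{gate} consists of two disjoint segments $A,B$ and an independent set $Z$ of at least $(3c)^c$ further vertices, called \emph{guards}. Every guard has a \emph{type} $(x_1,\dots,x_c)\in\{1,\dots,3c\}^c$, and every type occurs. In each of $A$ and $B$, a guard of type $(x_1,\dots,x_c)$ is adjacent to
\begin{enumerate}
\item all vertices of block $x_h$ of the layer $L_{2h-1}$, for $h=1,\dots,c$, and
\item $k/2-cb$ other vertices of $L_1$, chosen arbitrarily.
\end{enumerate}
\end{definition}

The choice in item 2 is possible by~\eqref{eq:a}, since $L_1$ has $(3c-1)b\ge c$ vertices outside any one block. Thus every guard has exactly $k/2$ neighbors in $A$ and exactly $k/2$ neighbors in $B$.

\begin{lemma}\label{lem:gate}
Let $G$ be a graph containing a gate $(A,B,Z)$ whose guards have degree $k$ in $G$. Let $H\subseteq V(G)$ be such that every vertex of $G-H$ has degree greater than $k-c$ in $G-H$.\\
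(1) If $H$ meets every layer of $A$, or every layer of $B$, then $H\cap Z\ne\emptyset$.\\
(2) If $H$ contains $A$ or $B$, then $Z\subseteq H$.
\end{lemma}
\begin{proof}
By the degree condition, every guard with at least $c$ neighbors in $H$ belongs to $H$. For (1), choose a vertex of $H$ in each odd layer of the segment in question. Let $x_h$ be the number of the block that contains the vertex chosen in $L_{2h-1}$. A guard of type $(x_1,\dots,x_c)$ is adjacent to all $c$ chosen vertices, so it lies in $H$. For (2), every guard has at least $k/2\ge c$ neighbors in $H$.
\end{proof}

The number of guards is what determines the order of magnitude $\ln k/\ln\ln k$ in our results. It cannot be reduced substantially by using more layers or a different adjacency pattern. The proof of the following is in Appendix~\ref{app:degree}.

\begin{observation}\label{obs:guards}
Consider any finite family of disjoint layers of size at least $k/2$, and fewer than $c!/2^c$ further vertices, each of degree at most $k$. Then one can choose a vertex from each layer so that none of the further vertices has $c$ chosen neighbors.
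\end{observation}

\section{Preserving the Connectivity}\label{sec:paths}

We now combine gates into a $k$-connected graph in which visiting many guards is itself costly.

\subsection{A Ring of Gates}

Let $N\ge4$. The graph $G=G(c,k,N)$ is built in three steps.

\begin{enumerate}
\item \emph{Gates.} Take disjoint gates $(A_\sigma,B_\sigma,Z_\sigma)$ for $\sigma\in\mathbb Z_{Nc}$. For $i\in\mathbb Z_N$ let
\[
I_i=\{ic,\,ic+1,\dots,ic+c-1\},\qquad S_i=\bigcup_{\sigma\in I_i}Z_\sigma .
\]
Choose the numbers of guards so that $|S_i|=k/2$ for every $i$. This is possible because $k/2\ge c(3c)^c$.

\item \emph{Tubes.} For each $i\in\mathbb Z_N$ consider the sequence of $2c$ segments
\[
B_{(i-1)c},\ \dots,\ B_{ic-1},\ A_{ic},\ \dots,\ A_{ic+c-1}.
\]
For every two consecutive segments in this sequence, completely join the last layer of the earlier one to the first layer of the later one.

\item \emph{Caps.} For each $i\in\mathbb Z_N$ add an independent set $C_i$ of $a+2$ new vertices, called a \emph{cap}, and completely join it to the first layer of $B_{(i-1)c}$.
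\end{enumerate}

The \emph{tube} $T_i$ is the set of vertices of $C_i$ and of the $2c$ segments listed in step 2. The second half of $T_i$ runs alongside the first half of $T_{i+1}$, and the guards in $S_i$ lie between them. The tubes are disjoint, no edge joins two different tubes, and
\begin{equation}\label{eq:sep}
N_G(T_i)=S_{i-1}\cup S_i,\qquad |N_G(T_i)|=k .
\end{equation}
Every guard has degree $k$ in $G$, so Lemma~\ref{lem:gate} applies to all gates.

Let $W_\sigma$ be the vertex set of gate $\sigma$, together with the cap attached to it if there is one. These sets partition $V(G)$. By construction,
\begin{equation}\label{eq:edges}
\parbox{0.85\textwidth}{every edge between two different sets $W_\sigma$ joins, for some $\tau$, the last layer of a segment in $W_\tau$ to the first layer of a segment in $W_{\tau+1}$.}
\end{equation}
We call two vertices $u\in W_\sigma$ and $v\in W_\tau$ \emph{distant} if the cyclic distance between $\sigma$ and $\tau$ in $\mathbb Z_{Nc}$ is at least $2c$. Since $N\ge4$, the vertices of $W_0$ are distant from those of $W_{2c}$.

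The following estimates are verified in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:size}
The graph $G$ is bipartite, with the union of the odd layers as one side, and has maximum degree at most $4k$. Moreover, $|W_\sigma|\le 8ck$ and $|T_i|\le 7c^2k$ for all $\sigma$ and $i$.
\end{lemma}

\begin{lemma}\label{lem:conn}
The graph $G$ is $k$-connected.
\end{lemma}
\begin{proof}
Clearly $G$ has more than $k$ vertices. Let $X\subseteq V(G)$ with $|X|<k$. By~\eqref{eq:a}, every layer and every cap has a vertex outside $X$. Hence each set $T_i\setminus X$ is nonempty and connected. Every guard has degree $k$, so it has a neighbor outside $X$, and this neighbor lies in a tube. It remains to show that all the sets $T_i\setminus X$ lie in one component of $G-X$.

Call $i\in\mathbb Z_N$ \emph{heavy} if $\bigcup_{\sigma\in I_i}W_\sigma$ contains at least $k/2$ vertices of $X$. These $N$ sets are disjoint, so at most one index is heavy. Suppose that $i$ is not heavy. Since $|S_i|=k/2$, there are $\sigma\in I_i$ and a guard $z\in Z_\sigma\setminus X$. This guard has $k/2$ neighbors in $A_\sigma\subseteq T_i$ and $k/2$ neighbors in $B_\sigma\subseteq T_{i+1}$, and $X$ contains neither of these two sets of neighbors. So $z$ joins $T_i\setminus X$ to $T_{i+1}\setminus X$. Thus all pairs of cyclically consecutive tubes, with at most one exception, are joined in $G-X$, and $G-X$ is connected.
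\end{proof}

\subsection{Paths between Distant Vertices}

We first show that a long journey which respects the degree condition collects many guards from a single set $S_i$.

\begin{lemma}\label{lem:cross}
Let $H\subseteq V(G)$ be such that every vertex of $G-H$ has degree greater than $k-c$ in $G-H$. If $G[H]$ contains a path with distant ends, then $|H\cap S_i|\ge c$ for some $i$.
\end{lemma}
\begin{proof}
Let $v_0v_1\dots v_m$ be such a path. By~\eqref{eq:edges}, there are integers $g_0,\dots,g_m$ such that $v_j\in W_{g_j}$, with subscripts of gates read modulo $Nc$, and $|g_{j+1}-g_j|\le1$ for all $j<m$. Since the ends are distant, $|g_m-g_0|\ge2c$. Reversing the path if necessary, assume that $g_m\ge g_0+2c$.

We claim that $H\cap Z_\sigma\neq\emptyset$ for every integer $\sigma$ with $g_0<\sigma<g_m$. Let $q$ be the first index with $g_q=\sigma+1$, and let $p$ be the last index before $q$ with $g_p=\sigma-1$. Then $Q=v_{p+1}\dots v_{q-1}$ is a nonempty path inside $W_\sigma$. By~\eqref{eq:edges}, it starts in the first layer of a segment and ends in the last layer of a segment. If $Q$ contains a guard, the claim holds. Otherwise $Q$ lies in one component of $G[W_\sigma\setminus Z_\sigma]$. This component is a single segment, possibly with a cap attached to its first layer. Edges of a segment join only consecutive layers, so $Q$ meets every layer of that segment. The claim now follows from Lemma~\ref{lem:gate}(1).

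There are at least $2c-1$ consecutive integers strictly between $g_0$ and $g_m$. Among them are $c$ consecutive integers starting at a multiple of $c$. So for some $i$, the set $H$ meets $Z_\sigma$ for every $\sigma\in I_i$.
\end{proof}

A path need not be induced, and it could try to neutralize the separator in~\eqref{eq:sep} by covering everything on one side of it. The caps prevent this.

\begin{theorem}\label{th:path}
Let $c\ge2$, let $k\ge2c(3c)^c$ be even, and let $N\ge4$. Then $G=G(c,k,N)$ is $k$-connected, and every path $P$ in $G$ with distant ends satisfies $\kappa(G-V(P))\le k-c$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:conn}. Let $H=V(P)$, and suppose that $G-H$ is $(k-c+1)$-connected. Then its minimum degree is greater than $k-c$, so by Lemma~\ref{lem:cross} there is an $i$ with $|H\cap S_i|\ge c$.

All neighbors of a vertex of the cap $C_j$ lie in one fixed layer of size $a$. Orient $P$. Every vertex of $C_j$ on $P$, except possibly the last vertex of $P$, is followed by a vertex of that layer. Hence $P$ contains at most $a+1$ of the $a+2$ vertices of $C_j$, and $T_j\setminus H\ne\emptyset$ for every $j$.

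By~\eqref{eq:sep}, the set $(S_{i-1}\cup S_i)\setminus H$ separates $T_i\setminus H$ from $T_{i+1}\setminus H$ in $G-H$. It has at most $k-c$ vertices, a contradiction.
\end{proof}

\begin{corollary}\label{cor:f}
If $c\ge2$ and $r\ge2c(3c)^c$, then $f(r)\ge r+c-1$. Consequently,
\[
f(r)\ \ge\ r+(1-o(1))\frac{\ln r}{\ln\ln r}\qquad\text{as } r\to\infty .
\]
\end{corollary}
\begin{proof}
Let $k$ be the even number in $\{r+c-2,\,r+c-1\}$. Then $k\ge r\ge 2c(3c)^c$ and $k-c<r$. By Theorem~\ref{th:path}, the $k$-connected graph $G(c,k,4)$ has two vertices such that no path between them leaves an $r$-connected graph. Hence $f(r)\ge k+1\ge r+c-1$.

Since $\ln\big(2c(3c)^c\big)=(1+o(1))\,c\ln c$, the largest $c$ with $2c(3c)^c\le r$ is $(1+o(1))\ln r/\ln\ln r$.
\end{proof}

\begin{remark}
The examples are small. By Lemma~\ref{lem:size}, the graph $G(c,k,4)$ has at most $32c^2k=O(k\log^2k)$ vertices.
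\end{remark}

Thomassen's theorem~\cite{thomassen} provides a cycle whose deletion costs at most $3$. Theorem~\ref{th:path} shows that mild requirements on the cycle make the cost unbounded. The proof is in Appendix~\ref{app:paths}.

\begin{corollary}\label{cor:cycles}
Let $c\ge2$ and let $k\ge2c(3c)^c$ be even.\\
(1) There is a $k$-connected graph $G'$ with a vertex $v$ such that $\kappa(G'-V(C))\le k-c$ for every cycle $C$ through $v$.\\
(2) There is a non-bipartite $k$-connected graph $G''$ such that $\kappa(G''-V(C))\le k-c$ for every odd cycle $C$.
\end{corollary}

\section{Connected Subgraphs of Prescribed Order}\label{sec:order}

In Mader's problem the deleted set may be any connected set of the given order, placed anywhere in the graph. Unlike a path, such a set can contain a whole tube. We show that if it contains one tube and preserves the connectivity, then it spreads around the entire ring.

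\begin{lemma}\label{lem:spread}
Let $G=G(c,k,N)$ and $H\subseteq V(G)$. Suppose that $G-H$ is $(k-c+1)$-connected and that $G[H]$ contains a path with distant ends. Then $V(G)\setminus H$ is contained in a single tube.
\end{lemma}
\begin{proof}
The minimum degree of $G-H$ is greater than $k-c$, so Lemmas~\ref{lem:gate} and~\ref{lem:cross} apply. Say that $T_j$ \emph{survives} if $T_j\not\subseteq H$. The tube $T_j$ contains a segment of every gate in $I_{j-1}\cup I_j$. Hence, by Lemma~\ref{lem:gate}(2),
\begin{equation}\label{eq:dead}
\text{if $T_j$ does not survive, then } S_{j-1}\cup S_j\subseteq H .
\end{equation}

Suppose that at least two tubes survive. If $T_j$ is any surviving tube, then by~\eqref{eq:sep} the set $(S_{j-1}\cup S_j)\setminus H$ separates $T_j\setminus H$ from the rest of another surviving tube in $G-H$. So this set has more than $k-c$ vertices, that is,
\begin{equation}\label{eq:alive}
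|H\cap(S_{j-1}\cup S_j)|<c .
\end{equation}
Since $|S_j|=k/2\ge c$, we get $S_j\not\subseteq H$, and by~\eqref{eq:dead} the tube $T_{j+1}$ survives too. Going around the ring, all tubes survive, and~\eqref{eq:alive} holds for every $j$. This contradicts Lemma~\ref{lem:cross}.

Thus at most one tube survives. For every $j$, one of $T_j$ and $T_{j+1}$ does not survive, so $S_j\subseteq H$ by~\eqref{eq:dead}. Therefore $H$ contains all guards and all tubes but at most one.
\end{proof}

\begin{theorem}\label{th:order}
Let $c\ge2$, let $k\ge2c(3c)^c$ be even, and put $\ell_0=32c^2k$. There are arbitrarily large $k$-connected bipartite graphs $G$ of maximum degree at most $4k$ such that $\kappa(G-H)\le k-c$ for every connected set $H\subseteq V(G)$ with
\[
\ell_0\le |H|\le |V(G)|-\ell_0 .
\]
\end{theorem}
\begin{proof}
Take $G=G(c,k,N)$ with $N$ arbitrarily large. By Lemmas~\ref{lem:size} and~\ref{lem:conn}, it is bipartite, $k$-connected, and of maximum degree at most $4k$. Let $H$ be as in the statement, and fix $u\in H$. The vertices that are not distant from $u$ lie in $4c-1$ of the sets $W_\sigma$, so there are at most $(4c-1)\cdot8ck<\ell_0$ of them. Hence $H$ contains a vertex distant from $u$, and $G[H]$ contains a path with distant ends. If $G-H$ were $(k-c+1)$-connected, then Lemmas~\ref{lem:spread} and~\ref{lem:size} would give $|V(G)\setminus H|\le7c^2k<\ell_0$, a contradiction.
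\end{proof}

Let $g(k)$ be the least integer $g\ge0$ such that, for every $\ell$, every sufficiently large $k$-connected graph $G$ has a connected set $H$ of $\ell$ vertices with $\kappa(G-H)\ge k-g$. Mader's conjecture asserts that $g(k)\le3$ for all $k$.

\begin{corollary}\label{cor:g}
If $c\ge 2$ and $k\ge2c(3c)^c$, then $g(k)\ge c-1$. Consequently, $g(k)\ge(1-o(1))\ln k/\ln\ln k$.
\end{corollary}
\begin{proof}
Let $k'$ be the even number in $\{k,k+1\}$. Apply Theorem~\ref{th:order} to $k'$, with $\ell=32c^2k'$. It gives arbitrarily large $k$-connected graphs in which the deletion of any connected set of $\ell$ vertices leaves connectivity at most $k'-c\le k-(c-1)$. The asymptotic form follows as in Corollary~\ref{cor:f}.
\end{proof}

\section{Conclusion}

We showed that deleting a path with prescribed ends, or a connected subgraph of prescribed order, can force the connectivity of a $k$-connected graph to drop by $(1-o(1))\ln k/\ln\ln k$. This separates the two problems from the deletion of an unrestricted cycle, of an unrestricted vertex set of prescribed size, and of the edges of a path in the edge-connectivity setting. In each of those cases the loss is at most $3$.

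Three questions remain open. The first is whether $f(r)=r+\Theta(\ln r/\ln\ln r)$. Observation~\ref{obs:guards} shows that gates of the kind used here cannot give a larger loss, but it gives no upper bound on $f$. The second is whether a constant loss suffices in graphs of large girth. Our graphs are bipartite, but the guards of a gate have many common neighbors, and the construction relies on this. The third concerns small connectivity, where our examples say nothing. In particular, they leave untouched the value of $f(3)$ and the conjecture of McCuaig and Ota~\cite{mo}, which states that $g(3)\le1$.

\appendix

\section{Definitions and Background}\label{app:def}

All graphs are finite, simple and undirected.

\smallskip
\noindent\textbf{Subgraphs and neighborhoods.} For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, and $G-X$ for $G[V(G)\setminus X]$. The set $X$ is \emph{connected} if $G[X]$ is connected. The set of vertices outside $X$ that have a neighbor in $X$ is $N_G(X)$. Two disjoint sets are \emph{completely joined} if every vertex of one is adjacent to every vertex of the other. We identify a segment with its vertex set when convenient.

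\smallskip
\noindent\textbf{Connectivity.} A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any set of fewer than $k$ vertices. The largest such $k$ is denoted $\kappa(G)$. We use two standard facts. A $k$-connected graph has minimum degree at least $k$. Adding an edge, or a new vertex with at least $k$ neighbors, to a $k$-connected graph gives a $k$-connected graph.

\section{Missing Proofs from Section~\ref{sec:degree}}\label{app:degree}

\begin{proof}[Proof of Observation~\ref{obs:guards}]
Choose one vertex from each layer, uniformly and independently. Fix one of the further vertices $z$, and let $p_j$ be the probability that the vertex chosen from the $j$th layer is adjacent to $z$. Then $\sum_jp_j\le k/(k/2)=2$. The probability that $z$ has at least $c$ chosen neighbors is at most
\[
\sum_{j_1<\dots<j_c}p_{j_1}\cdots p_{j_c}\ \le\ \frac{1}{c!}\Big(\sum_jp_j\Big)^c\ \le\ \frac{2^c}{c!}.
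\]
There are fewer than $c!/2^c$ choices of $z$, so with positive probability none of these events occurs.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:paths}}\label{app:paths}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Inside a segment, each edge joins an odd layer to an even layer. An edge between two segments joins a layer $L_{2c}$ to a layer $L_1$. Guards and cap vertices have neighbors only in odd layers. So every edge has exactly one end in an odd layer.

A guard has degree $k$, and a cap vertex has degree $a\le3k/2$. A vertex in a layer has at most $2a+2$ neighbors in its tube, and is adjacent to at most $k/2$ guards. By~\eqref{eq:a}, its degree is at most $7k/2+2\le4k$.

Finally, using~\eqref{eq:a} and $c\ge2$,
\begin{align*}
|W_\sigma|&\le 4ca+k/2+(a+2)\le 6ck+2k+2\le 8ck,\\
|T_i|&=4c^2a+(a+2)\le 6c^2k+3k/2+2\le7c^2k. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
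(1) Let $G=G(c,k,2k)$. Choose one vertex from each of the $k$ sets $W_0,W_{2c},\dots,W_{2(k-1)c}$. These vertices are pairwise distant. Obtain $G'$ by adding a new vertex $v$ adjacent to exactly these vertices. Then $G'$ is $k$-connected. If $C$ is a cycle through $v$, then $P=C-v$ is a path in $G$ with distant ends, and $G'-V(C)=G-V(P)$. Now apply Theorem~\ref{th:path}.

(2) Let $G=G(c,k,4)$. Choose $s\in W_0$ and $t\in W_{2c}$, both in odd layers, and let $G''=G+st$. This graph is $k$-connected. Since $G$ is connected and bipartite with $s$ and $t$ on the same side, $G''$ is not bipartite, and each of its odd cycles $C$ uses the edge $st$. Removing this edge from $C$ leaves a path $P$ in $G$ with distant ends, and $G''-V(C)=G-V(P)$. Again Theorem~\ref{th:path} applies.
\end{proof}

\end{document}
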